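# The AdS₅×S⁵ S-matrix from a star-triangle relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the world-sheet S-matrix of the AdS₅×S⁵ superstring is a product of four elementary operators. Each of them exchanges two of the four Zhukovsky variables of the scattering particles, and each separately respects the Yangian of centrally extended $\mathfrak{su}(2|2)$. These operators satisfy a star-triangle relation on a superline. From this we obtain one closed formula for the S-matrix with arbitrary *complex* bound state numbers, and we prove its uniqueness, unitarity and the Yang–Baxter equation. For positive integer bound state numbers it restricts to the known bound state S-matrix, whose singular set we determine exactly.

## 1 Introduction

The planar spectral problem of the AdS/CFT correspondence is governed by a two-dimensional scattering theory. Its basic ingredient is the S-matrix with centrally extended $\mathfrak{su}(2|2)$ symmetry [1, 2], which is equivalent to Shastry's R-matrix for the Hubbard model [3, 4]. The theory also contains bound states, labelled by a positive integer $\ell$ [5]. Their S-matrices enter Lüscher corrections [6] and the gluing of hexagons in correlation functions [7].

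The cases $\ell\le2$ were solved in [8]. Arutyunov, de Leeuw and Torrielli then used the Yangian of [9] to treat all bound states [10], and we follow the account of this result in de Leeuw's review [11]. The answer consists of three blocks $\mathscr X,\mathscr Y,\mathscr Z$. The first is a hypergeometric function, and the other two are obtained from it by solving linear systems. Beisert, de Leeuw and Nag later constructed bound state S-matrices by fusion, which yields the Yang–Baxter equation [12]. De Leeuw, Eden and Sfondrini simplified the blocks entry by entry and exhibited their denominators [13]. All of these results concern integer $\ell$.

For $\mathfrak{sl}(2)$ much more is known. The finite-dimensional R-matrices are restrictions of one operator with complex spins, and this operator factorizes into elementary permutations of its parameters. The method is due to Derkachov and collaborators, who also treated $\mathfrak{sl}(N)$, $\mathfrak{sl}(2|1)$ and the deformations of $\mathfrak{sl}(2)$ [14–17]. It has a predecessor in the chiral Potts model [18]. To our knowledge no such structure has been found for the AdS/CFT S-matrix. The decomposition of the fundamental S-matrix in [19] is of a different kind, being a sum of products of free fermion R-matrices.

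The difficulty is that the S-matrix is not of difference form, and that the supercharges of one particle depend on the momenta of the others. We overcome it by a momentum dependent nilpotent shift of the bosonic coordinate. After this shift the permutation strategy of [15, 16] can be carried through.

### 1.1 Outline

In section 2 we realize the symmetric representations on polynomials, for any complex $\ell$. The results are then as follows.

- We construct two elementary operators and prove that they respect the Yangian (section 3). They obey the star-triangle relation (4.3) and give the factorization (4.5).
- We derive the closed formula (5.4) for the S-matrix with four unconstrained variables $x_1^\pm,x_2^\pm$. It covers all three blocks at once and involves no matrix inversion.
- We prove unitarity and the Yang–Baxter equation (5.2), and we show that the S-matrix is regular and unique outside the explicit set (5.5).
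- We show in section 6 that it restricts to the S-matrix of [10, 11] for all bound states, and that this restriction is singular exactly on the set (6.2).

The integral form of the star-triangle relation is derived in the appendix. We deal with the matrix part of the S-matrix only, and do not discuss the dressing factor.

## 2 Centrally Extended su(2|2)

We denote the algebra by $\mathfrak h$ and use the conventions of [11, chapter 3].

### 2.1 Symmetric representations

Let $g\ne0$ be the coupling constant and $\gamma=g/2i$. We put

$$u(x)=\gamma\Big(x+\frac1x\Big),\qquad u(x)-u(x')=\gamma(x-x')\Big(1-\frac1{xx'}\Big).\tag{2.1}$$

A particle is labelled by two non-zero complex numbers $x^\pm$. Its bound state number, evaluation parameter and braiding factor are given by

$$\ell=u(x^+)-u(x^-),\qquad v=\tfrac12\big(u(x^+)+u(x^-)\big),\qquad U^2=x^+/x^- .$$

The algebra acts on functions of two even variables $w_1,w_2$ and two odd variables $\theta^3,\theta^4$, homogeneous of degree $\ell$:

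$$\begin{aligned}
\mathbb L^a_b&=w_b\partial_{w_a}-\tfrac12\delta^a_b\,w_c\partial_{w_c},\\
\mathbb Q^a_\alpha&=\mathsf a\,\theta^\alpha\partial_{w_a}+\mathsf b\,\epsilon^{ab}\epsilon_{\alpha\beta}\,w_b\partial_{\theta^\beta},\\
\mathbb Q^{\dagger\alpha}_a&=\mathsf d\,w_a\partial_{\theta^\alpha}+\mathsf c\,\epsilon_{ab}\epsilon^{\alpha\beta}\,\theta^\beta\partial_{w_b}.
\end{aligned}$$

Here $\epsilon^{12}=\epsilon_{12}=\epsilon^{34}=\epsilon_{34}=1$, and the other generators arise from anticommutators of supercharges. The labels obey

$$\mathsf{ab}=\frac{\gamma}{\ell}(1-U^2),\qquad \mathsf c=-\frac{\mathsf a}{x^+},\qquad \mathsf d=-x^-\mathsf b,\qquad \mathsf{ad}-\mathsf{bc}=1.\tag{2.2}$$

For any complex $\ell\neq0$ these operators act on the infinite-dimensional space

$$\mathcal V(x^+,x^-)=w_1^{\ell}\;\mathbb C[\,w_2/w_1,\ \theta^3/w_1,\ \theta^4/w_1\,].$$

When $\ell$ is a positive integer, the homogeneous polynomials form a submodule $V_\ell$ of dimension $4\ell$. This is the bound state representation.

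### 2.2 Yangian symmetry

The coproduct is $\Delta\mathbb J=\mathbb J\otimes U^{[[\mathbb J]]}+1\otimes\mathbb J$, with $[[\mathbb Q]]=1$, $[[\mathbb Q^\dagger]]=-1$ and $[[\mathbb L]]=0$. The level one generators act on one particle as $\hat{\mathbb J}=v\mathbb J$. We need a single level one coproduct,

$$\begin{aligned}
\Delta\hat{\mathbb L}^2_1={}&v_1\,\mathbb L^2_1\otimes1+v_2\,1\otimes\mathbb L^2_1+\mathbb L^1_1\otimes\mathbb L^2_1-\mathbb L^2_1\otimes\mathbb L^1_1\\
&-\tfrac12\,\mathbb Q^{\dagger\alpha}_1\otimes U^{-1}\mathbb Q^2_\alpha-\tfrac12\,\mathbb Q^2_\alpha\otimes U\mathbb Q^{\dagger\alpha}_1 .
\end{aligned}\tag{2.3}$$

Indeed, the level one coproducts transform in the adjoint representation of $\mathfrak h$ [9], so all of them follow from (2.3) by commutators with $\Delta\mathfrak h$.

By an S-matrix we mean an operator $\mathbb S$ which fixes $w_1^{\ell_1}\otimes w_1^{\ell_2}$ and satisfies $\mathbb S\,\Delta=\Delta^{op}\,\mathbb S$ on all generators of level zero and one.

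### 2.3 Polynomial realization

Consider $N$ particles and arrange their variables as

$$(y_1,\dots,y_{2N})=(x_1^+,\,1/x_1^-,\ \dots,\ x_N^+,\,1/x_N^-).$$

We write $u_k=u(y_k)$, $u_{kl}=u_k-u_l$ and $\xi_k=y_1\cdots y_k$, with $\xi_0=1$. Particle $j$ then has the four parameters

$$\ell_j=u_{2j-1}-u_{2j},\quad v_j=\frac{u_{2j-1}+u_{2j}}2,\quad \lambda_j=\xi_{2j-1},\quad \rho_j=\frac{\gamma}{\xi_{2j}}-\frac{\gamma}{\xi_{2j-2}}.\tag{2.4}$$

For odd doublets we set $\langle A,B\rangle=A^3B^4-A^4B^3$. On polynomials in $z,\theta^3,\theta^4$ we use $\partial=\partial_z$ and

$$d^3=-\partial_{\theta^4},\quad d^4=\partial_{\theta^3},\quad q(\theta)=\theta^3\theta^4=\tfrac12\langle\theta,\theta\rangle,\quad \Box=d^3d^4,\quad F=\langle\theta,d\rangle .$$

The operator $F$ counts fermions, and we call the eigenvalue of $\mathcal N=z\partial+F/2$ the degree. One has

$$d^\alpha q=\theta^\alpha,\quad \Box q=-1,\quad[\Box,\theta^\alpha]=d^\alpha,\quad[\Box,q]=F-1,\quad d^\alpha\Box=\Box^2=0,$$

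where the first two formulas give the action on the function $q$.

Put $\omega_j=U_1\cdots U_j$. In the $N$-fold coproduct, the $j$-th term of $\mathbb Q$ is multiplied by $\omega_N/\omega_j$, and that of $\mathbb Q^\dagger$ by the inverse. The common factors $\omega_N^{\pm1}$ do not depend on the order of the particles and cancel in (2.3), so we drop them. We now identify the $j$-th space with $\mathbb C[z,\theta]$ through

$$(\iota_j\Phi)(z,\theta)=\Phi\big(1,\ z+\mu_j\,q(\theta),\ \mathsf b_j\theta/\omega_j\big),\qquad \mu_j=\frac{\rho_j}{\ell_j}=\frac{\mathsf a_j\mathsf b_j}{\xi_{2j}}.\tag{2.5}$$

This substitution can be done in two steps. First we put $w=(1,z)$ and rescale $\theta$. By (2.2), the generators $\mathbb Q^2_\alpha$, $\epsilon_{\alpha\beta}\mathbb Q^{\dagger\beta}_1$ and $\mathbb L^1_2$ become

$$d^\alpha+\mu\theta^\alpha\partial,\qquad\lambda(d^\alpha+\mu\theta^\alpha\partial)+\theta^\alpha\partial,\qquad z(\ell-z\partial-F).$$

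The shift of $z$ is then conjugation by $e^{\mu q\partial}$. It sends $z\to z+\mu q$, $d^\alpha\to d^\alpha-\mu\theta^\alpha\partial$ and $F\to F-2\mu q\partial$. The three generators take the final form

$$T^\alpha=d^\alpha,\qquad G^\alpha=\lambda d^\alpha+\theta^\alpha\partial,\qquad K=z(\ell-z\partial-F)+\rho\,q(\theta).\tag{2.6}$$

They generate $\mathfrak h$, because commutators with $K$ give the remaining supercharges. The generators $\mathbb L^2_1$ and $\mathbb L^1_1$ become $P=\partial$ and $h=\ell/2-\mathcal N$. These formulas also make sense at $\ell=0$.

From now on a subscript on a generator labels the particle. For several particles, a generator without subscript is the sum over all of them. The coproduct (2.3) reads

$$\hat P=v_1P_1+v_2P_2+h_1P_2-P_1h_2-\tfrac12\langle G_1,T_2\rangle+\tfrac12\langle T_1,G_2\rangle.\tag{2.7}$$

Let us eliminate the generators of the second particle in favour of the total ones. The one-particle terms cancel, since $[h_1,P_1]=P_1$ and $\langle G_1,T_1\rangle-\langle T_1,G_1\rangle=2P_1$. We are left with

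$$\hat P=P_1(u_{23}+\mathcal N)+\big(v_2+\tfrac12\ell_1-\mathcal N_1\big)P-\tfrac12\langle G_1,T\rangle+\tfrac12\langle T_1,G\rangle.\tag{2.8}$$

Let $y'$ be a permutation of $y=(y_1,\dots,y_4)$. We call $W$ an *intertwiner* if $W\,J(y)=J(y')\,W$ for $J=T,G,K,\hat P$. An S-matrix is the same thing as an intertwiner $\check S$ for $y'=(y_3,y_4,y_1,y_2)$ with $\check S\,1=1$. The relation is

$$\mathbb S=\mathcal P\;\iota'^{-1}\,\check S\;\iota,\tag{2.9}$$

where $\mathcal P$ is the graded permutation and $\iota,\iota'$ are the maps (2.5) for the two orderings.

## 3 Elementary Intertwiners

We now construct an intertwiner $S_k$ for each exchange $y_k\leftrightarrow y_{k+1}$. In sections 3 and 4 we assume $y_ky_l\ne1$ for $k\ne l$. Then $\rho_j\neq0$ and $\lambda_j\ne\lambda_{j+1}$ for every ordering of the variables.

### 3.1 Complex powers

We work in the algebra of formal pseudo-differential operators on the chamber $z_1>\dots>z_N$. Its elements are finite sums of series $\sum_{k\in\mathbb N^N}f_k\,\partial^{\nu-k}$ with $\nu\in\mathbb C^N$. The $f_k$ are smooth functions with values in operators on the Grassmann algebra. The associative product is given by the Leibniz rule $\partial^\nu f=\sum_k\binom\nu k f^{(k)}\partial^{\nu-k}$. Differential operators form a subalgebra with their usual product.

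We define

$$\Pi_j=\partial_j+\frac{\Box_j}{\rho_j},\qquad D_j=z_j-z_{j+1}-\frac{q(\theta_j-\theta_{j+1})}{\lambda_j-\lambda_{j+1}},\tag{3.1}$$

$$S_{2j-1}=\Pi_j^{\,u_{2j-1}-u_{2j}},\qquad S_{2j}=D_j^{\,u_{2j}-u_{2j+1}}.\tag{3.2}$$

The powers are defined by expanding in the nilpotent term. In particular

$$(\partial+\kappa\Box)^\delta=\partial^\delta+\delta\kappa\,\Box\,\partial^{\delta-1}=e^{-\kappa z\Box}\,\partial^\delta\,e^{\kappa z\Box}.\tag{3.3}$$

In a product of such operators, each factor is evaluated at the variables as permuted by the factors to its right.

### 3.2 Exchange within a particle

By (2.1) and (2.4), the exchange $y_{2j-1}\leftrightarrow y_{2j}$ changes only two parameters:

$$\ell_j\to-\ell_j,\qquad\lambda_j\to\lambda_j+\ell_j/\rho_j.\tag{3.4}$$

We drop the index $j$. The operator $\Pi^\ell$ commutes with $T$, and

$$[\Pi^\ell,G^\alpha]=\frac\ell\rho\,d^\alpha\partial^\ell=\frac\ell\rho\,d^\alpha\,\Pi^\ell .$$

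This is the required shift of $\lambda$. To treat $K$ we conjugate by $e^{z\Box/\rho}$, which sends

$$\partial\to\partial-\frac\Box\rho,\qquad F\to F+\frac{2z}\rho\Box,\qquad q\to q+\frac z\rho(F-1)+\frac{z^2}{\rho^2}\Box .$$

Then $\Pi^\ell$ becomes $\partial^\ell$ and $K$ becomes $z(\ell-1-z\partial)+\rho q$. The Leibniz rule gives

$$\partial^\ell\,z(\ell-1-z\partial)=z(-\ell-1-z\partial)\,\partial^\ell ,$$

so $K$ is intertwined as well. Thus $S_{2j-1}$ intertwines all generators of particle $j$. Since $v_j$ is unchanged, it also intertwines (2.7).

### 3.3 Exchange between particles

Take two particles and put $\delta=u_{23}$, $m=\lambda_1-\lambda_2$ and $D=D_1$. The exchange $y_2\leftrightarrow y_3$ fixes $\lambda_1,\lambda_2$. By (2.1) it acts on the other parameters as

$$\ell_{1,2}\to\ell_{1,2}+\delta,\qquad\rho_{1,2}\to\rho_{1,2}\mp\delta/m,\qquad v_{1,2}\to v_{1,2}\mp\delta/2.\tag{3.5}$$

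We write $z_{12}=z_1-z_2$, $\theta_{12}=\theta_1-\theta_2$ and

$$\psi=\theta_{12}/m,\qquad\chi=\theta_1-\lambda_1\psi=\theta_2-\lambda_2\psi .$$

Acting on the function $D$ one finds

$$T_1D=-T_2D=-\psi,\qquad G_1D=-G_2D=\chi,\qquad\mathcal N_1D=z_1-\tfrac12\langle\theta_1,\psi\rangle .$$

Hence $T$, $G$ and $P$ commute with $D^\delta$, while $D^{-\delta}\mathcal ND^\delta=\mathcal N+\delta$.

Next, write $q_j=q(\theta_j)$. We have $F_{1,2}\,q(\theta_{12})=q(\theta_{12})\pm(q_1-q_2)$ and $q(\theta_{12})(q_1-q_2)=0$. It follows that

$$\sum_jz_j(z_j\partial_j+F_j)\,D=\Big(z_1+z_2-\frac{q_1-q_2}m\Big)D .$$

Together with (3.5) this gives $K'D^\delta=D^\delta K$, where a prime denotes the permuted parameters.

It remains to check the Yangian generator. In (2.8) the exchange sends $u_{23}$ to $-\delta$ and raises $v_2+\ell_1/2$ by $\delta$. Therefore

$$D^{-\delta}\hat P'D^\delta-\hat P=\frac\delta D\Big[DP_2+\mathcal N-(\mathcal N_1D)P-\tfrac12\langle\chi,T\rangle-\tfrac12\langle\psi,G\rangle\Big].$$

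Since $\chi+\lambda_j\psi=\theta_j$, we have

$$\langle\chi,T\rangle+\langle\psi,G\rangle=\sum_j\big(F_j+\langle\psi,\theta_j\rangle P_j\big).$$

The terms with $F_j$ and with $P_1$ cancel. The bracket reduces to $\big(D-z_{12}+\frac12\langle\theta_{12},\psi\rangle\big)P_2$, which vanishes by the definition of $D$. Thus $S_2$ is an intertwiner.

## 4 The Star-Triangle Relation

### 4.1 Relative coordinates

Let $\Pi=\Pi_i$ act on particle $i$, and let $D$ be the interval (3.1) joining it to a neighbour $j=i\pm1$. We hold the coordinates of $j$ fixed and use

$$z=z_i-z_j,\qquad\theta=\theta_i-\theta_j,\qquad\partial=\partial_i,\qquad d=d_i,\qquad m=\lambda_i-\lambda_j .$$

These obey the one-particle commutation relations, and we form $q$, $F$ and $\Box$ from them. Consider the operator

$$E_m=(1-q\partial/m)\,m^{-F},\qquad(E_mf)(z,\theta)=f\big(z-q(\theta)/m,\ \theta/m\big).$$

With $X=\pm z$ chosen positive on the chamber, we have

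$$D^\delta\,E_m=E_m\,X^\delta.\tag{4.1}$$

By (3.4), the exchange performed by $\Pi^\delta$ changes $m$ into $m'=m+\delta/\rho_i$. The key identity is

$$\Pi^\delta\,E_m=\frac{m'}m\,E_{m'}\,(\partial+\kappa\Box)^\delta,\qquad\kappa=\frac1{\rho_i\,m\,m'}.\tag{4.2}$$

Both sides are $4\times4$ matrices on the Grassmann algebra, with entries depending only on $\partial$. Using $\delta/\rho_i=m'-m$ and $\delta\kappa=1/m-1/m'$, one finds that both act as

$$1\mapsto\frac{m'-q\partial}{m}\,\partial^\delta,\qquad\theta^\alpha\mapsto\frac{\theta^\alpha}m\,\partial^\delta,\qquad q\mapsto\frac{q\partial+m-m'}{m^2}\,\partial^{\delta-1}.$$

This proves (4.2).

### 4.2 Coxeter relations

It is immediate from (3.2) that $S_kS_k=1$. For $|k-l|\geq2$ we have $S_kS_l=S_lS_k$. Indeed, the two operators either act on different particles or are both even functions, and neither exchange alters the parameters in the other operator.

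The remaining relation is $S_kS_{k+1}S_k=S_{k+1}S_kS_{k+1}$. It has the star-triangle form

$$\boxed{\ \Pi^{\,a}\,D^{\,a+b}\,\Pi^{\,b}=D^{\,b}\,\Pi^{\,a+b}\,D^{\,a}\ }\tag{4.3}$$

where $a,b$ are the differences $u_k-u_{k+1}$ and $u_{k+1}-u_{k+2}$, in the order dictated by (3.2). The parameters $\rho$ and $m$ vary from factor to factor.

To prove (4.3), we may number the two particles involved by 1 and 2, allowing $\xi_0$ to be any non-zero constant. From (2.4) we obtain

$$\begin{aligned}
k=1:&\qquad\rho_1mm'=\gamma\,\xi_0\,(1-y_1y_2)(1-y_1y_3)(1-y_2y_3),\\
k=2:&\qquad\rho_2mm'=\gamma\,\xi_0\,y_1\,\frac{(1-y_2y_3)(1-y_2y_4)(1-y_3y_4)}{y_2y_3y_4}.
\end{aligned}$$

Each expression is symmetric in the three variables that are being permuted. Hence the constant $\kappa$ is the same for every factor $\Pi$ in (4.3).

Now move $E_m$ through both sides of (4.3), using (4.1) and (4.2). The scalars $m'/m$ telescope to the same value on the two sides. By (3.3), a single conjugation then removes $\kappa$ from all factors. What remains is

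$$\partial^a\,X^{a+b}\,\partial^b=X^b\,\partial^{a+b}\,X^a.\tag{4.4}$$

This is the usual operator star-triangle relation [16, 20]. By the Leibniz rule, both sides of it equal

$$\sum_{p\ge0}(\pm1)^p\,p!\binom ap\binom{a+b}p\,X^{a+b-p}\,\partial^{a+b-p}.$$

We conclude that a product of the $S_k$ depends only on the permutation of $y$ that it performs. The exchange of two complete particles is represented by

$$S_2S_1S_3S_2=D^{\,u_{14}}\ \Pi_1^{\,u_{13}}\ \Pi_2^{\,u_{24}}\ D^{\,u_{23}}.\tag{4.5}$$

## 5 The S-Matrix

So far (4.5) is a pseudo-differential operator. We now turn it into an operator on polynomials.

### 5.1 Partial S-matrices

The operator $R_k=S_kS_{k+1}S_k$ exchanges $y_k\leftrightarrow y_{k+2}$. For odd $k$ it exchanges the variables $x^+$ of two neighbours, and for even $k$ the variables $x^-$. By (4.3) it can always be written as $D^a\,\Pi_i^{a+b}D^b$. Here $a=\ell_i$, and $b$ is the exponent in (3.2) on the link between the two particles.

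Suppose that $a+b=u_k-u_{k+2}$ is a positive integer $n$ and that $b\notin\mathbb Z$. Then $R_k$ is a differential operator. With $\tau=1/m-1/m'$, equations (4.1) and (4.2) give

$$R_k=\frac{m'}m\,E_{m'}\,X^a\big(\partial^n+\tau\,\Box\,\partial^{n-1}\big)X^b\,E_m^{-1}.$$

The middle factor sends $z^p\varphi(\theta)$ to

$$(\pm1)^n\Big[\frac{\Gamma(p+b+1)}{\Gamma(p-a+1)}\,z^p\varphi+\tau\,\frac{\Gamma(p+b+1)}{\Gamma(p-a+2)}\,z^{p+1}\Box\varphi\Big].$$

Let $\hat n=z\partial$, and let $(c)_p=c(c+1)\cdots(c+p-1)$. On polynomials, $R_k$ is therefore a non-zero multiple of

$$\mathcal R_k=E_{m'}\;\frac1{(1-a)_{\hat n}}\;(1+\tau z\Box)\;(1+b)_{\hat n}\;E_m^{-1}.\tag{5.1}$$

We take (5.1) as a definition for general $y$. This operator fixes $1$ and preserves the degree. On each of the finite-dimensional spaces of fixed degree, its matrix elements are rational functions of $y$.

### 5.2 Unitarity and Yang–Baxter equation

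Consider the set of $y$ for which all $u_k-u_{k+2}$ are positive integers and $u_{12}\notin\mathbb Z$. It is Zariski dense, because it is the full preimage of a Zariski dense set under the finite surjective map $y\mapsto u$. A rational identity that holds on this set therefore holds identically.

On this set $R_k$ is a differential operator, so section 3 shows that $\mathcal R_k$ is an intertwiner. Moreover, every factor in the relations

$$R_kR_{k+2}R_k=R_{k+2}R_kR_{k+2},\qquad R_kR_l=R_lR_k\quad(|k-l|\neq0,2)$$

is a differential operator of the type considered in section 5.1. These relations hold by section 4.2. They then hold for the $\mathcal R_k$ up to a constant, which is one because both sides fix $1$. By density, all these statements extend to general $y$.

Finally, the reverse exchange replaces $(a,b,m,m')$ by $(-b,-a,m',m)$. This inverts (5.1), so $\mathcal R_k\mathcal R_k=1$.

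The $\mathcal R_k$ with odd and with even $k$ thus give two commuting actions of the permutation group of $N$ objects. The products $\check S_j=\mathcal R_{2j}\mathcal R_{2j-1}$ generate the diagonal action. In particular $\check S=\check S_1$ is an intertwiner that fixes $1$, and (2.9) defines an S-matrix on $\mathcal V\otimes\mathcal V$.

For three particles, $\check S_2$ differs from the two-particle operator only in that $m$ and $m'$ are multiplied by $\xi_2=U_1^2$. In (5.1) this amounts to conjugation by $\theta\to\theta/U_1$, which is exactly the extra rescaling contained in $\iota_2$ and $\iota_3$. Hence $\check S_1$ and $\check S_2$ correspond to $\mathcal P\mathbb S\otimes1$ and $1\otimes\mathcal P\mathbb S$. We arrive at

$$\mathbb S_{12}\,\mathbb S_{21}=1,\qquad\mathbb S_{12}\,\mathbb S_{13}\,\mathbb S_{23}=\mathbb S_{23}\,\mathbb S_{13}\,\mathbb S_{12},\tag{5.2}$$

with no constraint among the six variables $x_j^\pm$.

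### 5.3 Closed formula

During the two exchanges in $\check S=\mathcal R_2\mathcal R_1$, the difference $\lambda_1-\lambda_2$ takes the values

$$m_0=y_1(1-y_2y_3),\qquad m_1=y_3(1-y_1y_2),\qquad m_2=y_3(1-y_1y_4).$$

We put $\tau_1=1/m_0-1/m_1$ and $\tau_2=1/m_1-1/m_2$. At each stage we use the coordinates $s=D$ and $\psi=\theta_{12}/(\lambda_1-\lambda_2)$, together with the coordinates $(z,\theta)$ of the particle that is held fixed.

For $\mathcal R_1$ the fixed particle is the second, and $(a,b)=(\ell_1,u_{23})$. For $\mathcal R_2$ it is the first, and $(a,b)=(u_{14},-\ell_1)$. In the latter case the variable $z$ of (5.1) is $-s$ and $\tau=-\tau_2$, so the two signs cancel. The changes of coordinates are expressed by

$$\begin{aligned}
(Af)(s,\psi;z,\theta)&=f\big(z+s+m_0q(\psi),\ \theta+m_0\psi;\ z,\ \theta\big),\\
(C\varphi)(s,\psi;z,\theta)&=\varphi\big(s,\ \psi;\ z-m_1q(\psi),\ \theta-m_1\psi\big),\\
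(B\varphi)(z_1,\theta_1;z_2,\theta_2)&=\varphi\big(z_{12}-q(\theta_{12})/m_2,\ \theta_{12}/m_2;\ z_1,\ \theta_1\big).
\end{aligned}\tag{5.3}$$

From here on $\hat n=s\partial_s$. Passing from one fixed particle to the other is the operator $Ce^{-s\partial_z}$. It stands between $(1-\ell_1)_{\hat n}$ and its inverse, and this conjugation replaces $s$ by $s(\hat n+1-\ell_1)$. We obtain our main formula,

$$\boxed{\ \check S=B\;\frac1{(1-u_{14})_{\hat n}}\,(1+\tau_2s\Box_\psi)\;C\,e^{\,s(\ell_1-1-\hat n)\partial_z}\,(1+\tau_1s\Box_\psi)\,(1+u_{23})_{\hat n}\;A\ }\tag{5.4}$$

The exponential terminates on every polynomial. Note that the poles of $\mathcal R_1$ at integer $\ell_1$ have cancelled. The formula can be used directly whenever $m_0m_1m_2\neq0$ and $u_{14}$ is not a positive integer.

### 5.4 Uniqueness and singularities

The generators $T$, $G$ and $\hat P$ lower the degree. We call a polynomial *singular* if it is killed by all of them. It is then also killed by $P=\{T^4,G^3\}$, so it depends only on $z_{12}$ and $\theta_{12}$.

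If $y_2y_3=1$, then $\lambda_1=\lambda_2$ and the components of $\theta_{12}$ are singular. Otherwise we can use the coordinates $D$ and $\psi$. In these $G$ is the derivative with respect to $\psi$, so a singular polynomial depends on $D$ alone. By (2.8),

$$\hat P\,D^n=n\,(u_{23}+n)\,D^{n-1}.$$

Applying this to the ordering $(y_3,y_4,y_1,y_2)$, we see that the target space of $\check S$ contains a non-constant singular vector exactly on the set

$$\Sigma_{12}:\qquad x_1^+=x_2^-\quad\text{or}\quad u(x_1^+)-u(x_2^-)\in\{1,2,3,\dots\}.\tag{5.5}$$

The source space contains one exactly on the set $\Sigma_{21}$, obtained by exchanging the particles.

**Regularity and uniqueness.** Take a point outside $\Sigma_{12}$. The map $f\mapsto(Tf,Gf,\hat Pf)$ is injective on each target subspace of positive degree, so it has a left inverse $L$ that is regular near this point. An intertwiner $W$ preserves the degree, since it intertwines $h$. In positive degree it therefore satisfies

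$$Wf=L\,(WTf,\ WGf,\ W\hat Pf).$$

By induction on the degree, $W$ is determined by $W1$, and $\check S$ is regular. So *outside $\Sigma_{12}$ the S-matrix exists and is unique*. In particular, the apparent poles of (5.4) at $m_0=0$ and $m_1=0$ cancel.

**Invertibility.** Outside $\Sigma_{12}\cup\Sigma_{21}$ the S-matrix is invertible by (5.2). On $\Sigma_{21}\setminus\Sigma_{12}$ it must kill the non-constant singular vectors of fixed degree, so it has a kernel.

**Non-existence.** On $\Sigma_{12}\setminus\Sigma_{21}$ there is no S-matrix. The reverse S-matrix $\check S'$ exists there and has a kernel. If $\check S$ existed, the uniqueness argument applied to the source space would give $\check S'\check S=1$. This is impossible on a finite-dimensional space of fixed degree on which $\check S'$ has a kernel.

## 6 Reduction and Comparison

### 6.1 Bound states

Let $\ell_1,\ell_2$ be positive integers. We first note that $K$ is injective as soon as one particle has a negative integer label $-\ell$. Indeed, it multiplies the leading term $z^p$ in the coordinate of that particle by $-z(\ell+p+F)$. Since $K$ raises the degree, such a module has no non-zero finite-dimensional submodule.

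By section 3.2, $\Pi^\ell$ maps into a module of this kind, so it kills $\iota(V_\ell)$. By (3.3) its kernel has dimension $4\ell$. Hence

$$\iota(V_\ell)=\ker\Pi^\ell=e^{-z\Box/\rho}\,\{f:\ \deg_zf<\ell\}.\tag{6.1}$$

The same argument shows that $\Pi_1^{\ell_2}\check S$ and $\Pi_2^{\ell_1}\check S$ kill $\iota(V_{\ell_1}\otimes V_{\ell_2})$. Thus *$\mathbb S$ preserves $V_{\ell_1}\otimes V_{\ell_2}$*. At fixed $\ell_1,\ell_2$, formula (5.4) is defined for a dense set of momenta, and the restriction satisfies (5.2).

The spaces (6.1) have homogeneous bases that are regular in $y$. Section 5.4 therefore applies to them, once we know which singular vectors they contain. The vectors $\theta_{12}^\alpha$ always lie in them. For the others we use the relative coordinates of section 4.1:

$$\Pi_i^{\ell_i}\,(z-q/m)^n=\frac{m'-q\partial}m\;\partial^{\ell_i}z^n .$$

This vanishes exactly when $n<\ell_i$, or when $n=\ell_i$ and $m'=0$. The condition $m'=0$ means $y_1y_3=1$ for $i=1$, and $y_2y_4=1$ for $i=2$. For bound states the set (5.5) is consequently replaced by

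$$\Sigma_{12}^{\rm b}:\quad x_1^+=x_2^-\quad\text{or}\quad\begin{cases}u(x_1^+)-u(x_2^-)=n\in\{1,\dots,\min(\ell_1,\ell_2)\},\\[2pt] \text{with }x_1^+x_2^+=1\text{ if }n=\ell_2,\\[2pt] \text{and }x_1^-x_2^-=1\text{ if }n=\ell_1.\end{cases}\tag{6.2}$$

Outside this set the bound state S-matrix is regular and unique. In particular, *the restriction of (5.4) is the S-matrix of [10, 11]*. It is invertible there precisely outside $\Sigma_{21}^{\rm b}$, and it is singular on $\Sigma^{\rm b}_{12}\setminus\Sigma^{\rm b}_{21}$.

Since $u_{14}+u_{32}=\ell_1+\ell_2$, the two sets meet only when $\ell_1=\ell_2$ and $x_2^\pm=1/x_1^\pm$. We settle this crossing curve below.

### 6.2 Comparison with known entries

We now evaluate entries of each of the three blocks of [11, chapter 4]. Put $t=m_0-m_1=y_1-y_3$.

**Case I.** On $\theta_1^3\theta_2^3z_{12}^k$, the operator (5.4) has the eigenvalue $m_0(1+u_{23})_k/\big(m_2(1-u_{14})_k\big)$. By (2.9), the corresponding eigenvalue of $\mathbb S$ is

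$$\frac{U_1}{U_2}\,\frac{x_1^--x_2^+}{x_1^+-x_2^-}\;\prod_{i=1}^k\frac{u_{23}+i}{u_{14}-i}.$$

This is the factor $\mathcal D$ of [11] times the eigenvalue of the $\mathfrak{su}(2)$ R-matrix, as required for $\mathscr X$.

**Case II.** One finds $\check S\theta_1=\theta_1+t\,\theta_{12}/m_2$ and $\check S\theta_2=\theta_1-m_1\theta_{12}/m_2$. After including the rescalings in (2.5), the transmission amplitudes are

$$\mathscr Y^{0,0;1}_{0;1}=\frac1{U_2}\,\frac{x_1^+-x_2^+}{x_1^+-x_2^-},\qquad\mathscr Y^{0,0;2}_{0;2}=U_1\,\frac{x_1^--x_2^-}{x_1^+-x_2^-}.$$

Both agree with [11, section 4.8].

**Case III.** The state $w_1^{\ell_1-k}w_2^k\otimes w_1^{\ell_2}$, with $k\geq1$, corresponds to $f=(z_1+\mu q_1)^k$, where $\mu=1/(y_2-y_1)$. Its diagonal amplitude is the coefficient of $z_2^k$ in $\check Sf$. We have

$$Af=(z+s)^k+k(z+s)^{k-1}\big(m_0q(\psi)+\mu\,q(\theta+m_0\psi)\big)+k(k-1)\mu m_0(z+s)^{k-2}q(\psi)q(\theta).$$

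Write $[c]_n=c(c-1)\cdots(c-n+1)$. The Chu–Vandermonde identity gives

$$e^{\,s(\ell_1-1-\hat n)\partial_z}\;s^p\,(1+u_{23})_{\hat n}\,(z+s)^n\Big|_{z=0}=[u_{13}-p]_n\;s^{n+p}.$$

Before the two leftmost factors of (5.4) are applied, the coefficient of $s^k$ is therefore

$$\begin{aligned}
&[u_{13}]_k-\tau_1k\,m_0(1+\mu m_0)[u_{13}-1]_{k-1}\\
&\qquad-\tau_2k(1+\mu t)\Big(t\,[u_{13}]_{k-1}+\tau_1(k-1)m_0m_1[u_{13}-1]_{k-2}\Big).
\end{aligned}$$

The remaining two factors divide this by $[u_{14}-1]_k$. Using $\tau_1m_0m_1=-t$, we obtain

$$\mathscr Z^{k,0;1}_{k;1}=\Big(u_{13}+k\,\frac{(y_1-y_3)(y_2-y_1y_3y_4)}{y_3(1-y_1y_4)(y_2-y_1)}\Big)\frac{[u_{13}-1]_{k-1}}{[u_{14}-1]_k}.\tag{6.3}$$

By (2.1), this coincides with the entry listed in [11, section 4.8] for every $k$.

For $k=\ell_1=\ell_2$, the denominator of (6.3) contains the factor $u_{14}-k=u_{13}$. It vanishes on the crossing curve $y_3=1/y_1$, $y_4=1/y_2$, while the numerator is non-zero at generic points of that curve. The whole curve is thus singular. We conclude that *the singular set of the bound state S-matrix is exactly (6.2)*.

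## 7 Summary

After the shift (2.5), every permutation of the variables $x_1^+,1/x_1^-,x_2^+,1/x_2^-$ is implemented by a Yangian intertwiner. The elementary ones are complex powers of the interval $D$ and of the derivative $\Pi$. They satisfy the star-triangle relation (4.3), because the combination $\rho mm'$ is symmetric in the three variables involved.

The product (4.5) leads to the S-matrix (5.4) for all complex bound state numbers. It solves the Yang–Baxter equation with two continuous parameters per particle, and it is regular and unique outside (5.5). The bound state representations are the kernels of $\Pi^\ell$. All bound state S-matrices, including the fundamental one, are restrictions of this single operator.

## Appendix A: Integral form of the star-triangle relation

The interval $D$ also satisfies a star-triangle relation as a Boltzmann weight. Take four points $(z_j,\theta_j)$, $j=0,\dots,3$, with distinct parameters $\lambda_j$. Put $\lambda_{jk}=\lambda_j-\lambda_k$ and $D_{jk}=z_{jk}-q(\theta_{jk})/\lambda_{jk}$. Suppose that

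$$\delta_1+\delta_2+\delta_3=0,\qquad\frac{\delta_1}{\lambda_{10}}+\frac{\delta_2}{\lambda_{20}}+\frac{\delta_3}{\lambda_{30}}=0.\tag{A.1}$$

We normalize $\int d^2\theta\,q(\theta)=1$. For $z_1<z_2<z_3$ and $\mathrm{Re}\,\delta_1,\mathrm{Re}\,\delta_2>0$, we then have

$$\int_{z_1}^{z_2}\!dz_0\int d^2\theta_0\;D_{01}^{\delta_1}D_{20}^{\delta_2}D_{30}^{\delta_3}=\frac{\lambda_{21}}{\lambda_{10}\lambda_{20}}\,\frac{\Gamma(1+\delta_1)\Gamma(1+\delta_2)}{\Gamma(1-\delta_3)}\;D_{32}^{-\delta_1}D_{31}^{-\delta_2}D_{21}^{-\delta_3}.\tag{A.2}$$

By analyticity it suffices to prove this for large $\mathrm{Re}\,\delta_1$ and $\mathrm{Re}\,\delta_2$, where nilpotent shifts of $z_0$ produce no boundary terms. Introduce $s_j=D_{j1}$ and $\psi_j=\theta_{j1}/\lambda_{j1}$ for $j=0,2,3$. Then

$$D_{jk}=s_j-s_k-c_{jk}\,q(\psi_j-\psi_k),\qquad c_{jk}=\lambda_{j1}\lambda_{k1}/\lambda_{jk},$$

and (A.1) gives $\delta_2c_{20}=-\delta_3c_{30}=\delta_1c_{32}$. The Berezin integral is therefore

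$$-\frac{\delta_2c_{20}}{\lambda_{01}^2}\;s_0^{\delta_1}(s_2-s_0)^{\delta_2-1}(s_3-s_0)^{\delta_3-1}\,\Big(s_3-s_2+\delta_1c_{32}\,q(\psi_3-\psi_2)\Big).$$

The three exponents add up to $-2$, so Euler's integral over $0<s_0<s_2$ equals

$$\frac{\Gamma(1+\delta_1)\Gamma(\delta_2)}{\Gamma(1-\delta_3)}\;s_2^{-\delta_3}\,s_3^{-\delta_2}\,(s_3-s_2)^{-\delta_1-1}.$$

The last power combines with the bracket above into $D_{32}^{-\delta_1}$, which proves (A.2).

Condition (A.1) equates a cross-ratio of the $\lambda_j$ to a ratio of exponents. This is the lattice Schwarzian KdV equation [21]. By (2.1) it is solved by

$$(\lambda_0,\lambda_1,\lambda_2,\lambda_3)=(y_2,\ y_1,\ y_1y_2y_3,\ y_3),\qquad(\delta_1,\delta_2,\delta_3)=(u_{21},\,u_{13},\,u_{32}).$$

These are the values of $\lambda$ that occur in (4.3) for $k=1$.
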